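# Interference Alignment with Imperfect Channel Knowledge: The Exact Multiplexing Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $K$-user fading interference channel has multiplexing gain $K/2$ when the transmitters know the channel perfectly, and multiplexing gain one when their knowledge has fixed precision. When the error variance decays as $P^{-\alpha}$, with $P$ the SNR, the known lower and upper bounds are $1+(K/2-1)\alpha$ and $\min\{K/2,\,1+(K-1)\alpha\}$. This paper proves that the lower bound is the true value, for every $K\ge3$, every $\alpha\in[0,1]$, and arbitrary codes. The whole capacity region is determined to within $O(\log\log P)$ bits. If each receiver reports the direction of its cross links with $B\le(K-2)\log P$ bits of random vector quantization, the sum capacity is $\log P+B/2+O(\log\log P)$. The method also gives the multiplexing gain of a class of X networks that includes all square ones.

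## I. Introduction

Interference alignment lets each of $K$ mutually interfering links operate at half of its interference-free multiplexing gain [2]. This requires accurate channel state information at the transmitters (CSIT). If the CSIT error does not shrink with the SNR, the multiplexing gain of the entire network is one [4]. Systems that rely on training and feedback operate between these extremes, so it is important to know how much of the gain survives at a given accuracy.

For zero-forcing in the multi-antenna downlink, Jindal [1] answered the corresponding question by a simple principle. A CSIT error of variance $D$ leaves residual interference of power about $PD$, and $B$ bits of random vector quantization (RVQ) in dimension $m$ give $D\approx2^{-B/(m-1)}$. Hence $D=P^{-\alpha}$ preserves a fraction $\alpha$ of the multiplexing gain. The same principle shows that alignment achieves $\alpha K/2$ [5], [6]. A superimposed message that all receivers decode adds $1-\alpha$ [7], [8].

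Whether this is optimal has remained open. The best upper bound of which we are aware, $\min\{K/2,\,1+(K-1)\alpha\}$, comes from [3] and [4]. Its slope in $\alpha$ is more than twice the achievable slope, and it allows the full gain $K/2$ at a value of $\alpha$ below one half.

Here we turn the residual interference principle into a converse. Our results are the following.

- The multiplexing gain of the $K$-user interference channel is exactly
$$1+\left(\frac K2-1\right)\alpha .$$
- Up to $O(\log\log P)$ bits, the capacity region is given by
$$\sum_{k\in S}R_k\le\log P+\left(\frac{|S|}2-1\right)\log\frac1D\qquad\text{for all sets of users }S\text{ with }|S|\ge2. \tag{1}$$
- With RVQ of the cross links, one feedback bit per receiver is worth half a bit of sum capacity, whatever the number of users.
- The X network with $M$ transmitters and $N$ receivers has multiplexing gain $1-\alpha+\alpha\frac{MN}{M+N-1}$ if $N=2$ or $N\le(M-1)^2$. This formula is false for $M=2$ and $N\ge4$.

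For example, with $K=10$ and $\alpha=1/2$ the multiplexing gain is $3$, whereas the earlier upper bound is the perfect-CSIT value $5$.

Sections II and III give the model and the background. Section IV assembles known techniques into a scheme that attains (1). Section V proves the converse, which is the main contribution. Section VI treats X networks, and Section VII concludes.

## II. System Model

There are $M$ transmitters and $N$ receivers, each with one antenna. In slot $t$, receiver $k$ observes
$$y_k(t)=\mathbf h_k(t)^T\mathbf x(t)+z_k(t),$$
where $\mathbf x=(x_1,\dots,x_M)^T$ and $\mathbf h_k=(h_{k1},\dots,h_{kM})^T$. All channel coefficients and noise samples are independent $\mathcal{CN}(0,1)$, across links and across slots.

In the *interference channel*, $M=N=K\ge3$ and transmitter $k$ has one message, intended for receiver $k$. In the *X network*, $M,N\ge2$ and each transmitter has a message for each receiver. Messages are independent and uniform. We write $W$ for all messages, $W_k$ for those intended for receiver $k$, $W^i$ for those held by transmitter $i$, and $W^{-i}$ for those not held by transmitter $i$.

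All transmitters observe side information $U_k(t)$ about $\mathbf h_k(t)$. The pairs $(\mathbf h_k(t),U_k(t))$ are independent across $k$ and iid across $t$. The quality of the side information is described by $D\in[1/P,1]$, in one of two ways.

*Estimation model.* Here $\mathbf h_k=\hat{\mathbf h}_k+\sqrt D\,\tilde{\mathbf h}_k$, with independent $\hat{\mathbf h}_k\sim\mathcal{CN}(0,(1-D)\mathbf I)$ and $\tilde{\mathbf h}_k\sim\mathcal{CN}(0,\mathbf I)$, and $U_k=\hat{\mathbf h}_k$.

*Feedback model* (interference channel only). Let $\mathbf g_k=(h_{kj})_{j\ne k}$ be the vector of cross links. Receiver $k$ has a fixed codebook of $2^B$ unit vectors, and $U_k$ is the index of the codeword $\hat{\mathbf g}_k$ closest in angle to $\mathbf g_k$. We put $D=2^{-B/(K-2)}$ and assume that, for a constant $c_0$,
$$E\sin^2\angle(\mathbf g_k,\hat{\mathbf g}_k)\le c_0D. \tag{2}$$

In a code of length $n$, the sequence $x_i(1),\dots,x_i(n)$ is an arbitrary function of $W^i$ and of $U=(U_k(t))_{k,t}$, subject to $\frac1n\sum_tE|x_i(t)|^2\le P$. The receivers know $U$ and all channel coefficients, which together are denoted $\mathcal G$. Rates are achievable if the average error probability can be made to vanish. The multiplexing gain is the limit of the sum capacity divided by $\log P$, with $D=P^{-\alpha}$.

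*Notation:* Logarithms are to base 2, and $P\ge4$. The constants $C$ and those in $O(\cdot)$ depend only on the network size and $c_0$. For complex $z$, $\lfloor z\rfloor$ rounds down both the real and the imaginary part. Coordinatewise maximum and minimum are written $\vee$ and $\wedge$.

## III. Background

### A. Capacity Results for Interference Networks

With perfect CSIT, the multiplexing gains of the interference channel and the X network are $K/2$ and $MN/(M+N-1)$ [2], [3], [10]. The converses use the independence of the transmitters: a receiver that has removed all signals but one can recover the last one as well.

For imperfect CSIT, Davoodi and Jafar [4] bounded the expected number of codewords that produce the same output at a receiver, the *aligned image set*. This proved a conjecture of Lapidoth, Shamai and Wigger [11] and gave the bound $1+(K-1)\alpha$ for the multi-antenna broadcast channel. The bound passes to interference networks by letting the transmitters cooperate, a step that discards their independence. Our converse uses ideas from both arguments. The difficulty lies in making them act together.

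### B. Random Vector Quantization

An RVQ codebook consists of independent isotropic unit vectors. We use the following bound from [1, Lemma 1], which builds on [12].

**Lemma 1.** *For an isotropic vector in $\mathbb C^m$, $m\ge2$, and an RVQ codebook of size $2^B$, the expected squared sine of the angle to the nearest codeword is less than $2^{-B/(m-1)}$.*

Take $m=K-1$. By Markov's inequality, an RVQ codebook satisfies (2) with probability at least $1-1/c_0$.

The converse needs only one property of the side information: it carries little more information than its accuracy requires.

**Lemma 2.** *In both models, after enlarging $U_k$ if necessary, there is a function $\hat{\mathbf h}_k$ of $U_k$ such that*
$$E\|\mathbf h_k-\hat{\mathbf h}_k\|^2=O(D),\qquad I(\mathbf h_k;U_k)\le M\log\frac1D+O(1). \tag{3}$$

*Proof.* In the estimation model the two quantities equal $MD$ and $M\log(1/D)$.

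In the feedback model, let $\gamma_k=\hat{\mathbf g}_k^\dagger\mathbf g_k$. The norm and direction of $\mathbf g_k$ are independent, so (2) gives $E\|\mathbf g_k-\gamma_k\hat{\mathbf g}_k\|^2\le(K-1)c_0D$. Append $\lfloor\gamma_k/\sqrt D\rfloor$ and $\lfloor h_{kk}/\sqrt D\rfloor$ to $U_k$. This gives the first bound. Each appended Gaussian integer has second moment $O(1/D)$, hence entropy at most $\log(1/D)+O(1)$. Since $B=(K-2)\log(1/D)$, the second bound follows. ∎

## IV. Alignment with Imperfect CSIT

The scheme combines ergodic alignment [9] with rate splitting [7], [8], which was used together with RVQ in [13]. The loss caused by residual interference is bounded by Jensen's inequality, as in [1].

**Theorem 1.** *Consider the interference channel under either model. If $(R_k)$ is nonnegative and satisfies (1), then the rates $(R_k-C)^+$ are achievable.*

*Proof.* In both models we can write
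$$\mathbf g_k=\gamma_k\hat{\mathbf g}_k+\mathbf e_k,\qquad E\|\mathbf e_k\|^2=O(D),$$
where $\hat{\mathbf g}_k$ is discrete and known to the transmitters. For the feedback model this was shown above. For the estimation model, take $\gamma_k=1$ and round the estimated cross links to a grid of step $\sqrt D$. All these quantities are independent of the direct links.

Group the slots by the value of $(\hat{\mathbf g}_1,\dots,\hat{\mathbf g}_K)$, and pair consecutive slots within each group. Almost surely only $o(n)$ slots remain unpaired. Each transmitter sends one *private* Gaussian code symbol, of power $p=1/(2D)$, in both slots of a pair. One chosen transmitter $j$ adds a *common* Gaussian codeword of power $P/2$, with a new symbol in each slot.

Every receiver can decode and subtract the common codeword at any rate below
$$E\log\left(1+\frac{|h_{kj}|^2P/2}{1+p\|\mathbf h_k\|^2}\right)\ge\log(PD)-O(1).$$

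Let $y,y'$ be the remaining observations of receiver $k$ in a pair, with primes marking the second slot. The receiver forms
$$\frac{\gamma_k'y-\gamma_ky'}{\sqrt{|\gamma_k|^2+|\gamma_k'|^2}}.$$
The terms in $\hat{\mathbf g}_k$ cancel. The desired symbol has a gain $G\sim\mathcal{CN}(0,1)$, the noise has unit variance, and the interference power is at most $p(\|\mathbf e_k\|^2+\|\mathbf e_k'\|^2)$. Treating interference as noise therefore achieves the private rate
$$\frac12E\log\left(1+\frac{p|G|^2}{1+p(\|\mathbf e_k\|^2+\|\mathbf e_k'\|^2)}\right)\ge\frac12\Big[\log p+E\log|G|^2-\log\big(1+2pE\|\mathbf e_k\|^2\big)\Big].$$
The right side is at least $\frac12\log(1/D)-O(1)$.

Normalize rates by $\log P$, put $\alpha=\log(1/D)/\log P$, and let $\mathbf u_j$ be the $j$-th unit vector. Up to $O(1)$ bits we have achieved $\mathbf v_j=\frac\alpha2\mathbf 1+(1-\alpha)\mathbf u_j$. Single-user transmission achieves $\mathbf u_j$.

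Let $\mathbf d$ be a normalized solution of (1), and let $S=\{k:d_k>\alpha/2\}$.

- If $|S|\neq1$, then $\sum_k(d_k-\alpha/2)^+\le1-\alpha$. Thus $\mathbf d$ is dominated by a convex combination of the $\mathbf v_j$.
- If $S=\{j\}$, write $\max_{k\ne j}d_k=\lambda\alpha/2$ with $\lambda\in[0,1]$. Then $d_j\le1-\lambda\alpha/2$ by (1), so $\mathbf d\le\lambda\mathbf v_j+(1-\lambda)\mathbf u_j$.

Time sharing completes the proof. ∎

## V. Capacity Analysis

We now fix a sequence of codes with vanishing error probability, for either network, and assume (3). Enlarging the side information can only help the transmitters.

To bound $\sum_{k\in S}R_k$ in the interference channel, we silence the transmitters outside $S$ and delete their receivers. This does no harm, because the remaining receivers can simulate the missing signals. For that network, $N$ denotes $|S|$ throughout this section.

All entropies below are conditioned on $\mathcal G$. We write $A\lesssim A'$ if $A\le A'+Cn\log\log P+o(n)$, where $n\to\infty$ with $P$ fixed.

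### A. Preliminary Calculations

As in deterministic channel models [14], we describe signals by their binary digits. Put
$$L=\left\lceil\tfrac12\log P\right\rceil,\qquad a=\left\lfloor\tfrac12\log(1/D)\right\rfloor\le L .$$
Thus $L$ digits of a signal lie above the noise, and the transmitters know $a$ digits of each channel coefficient.

A *profile* is a vector $\sigma\in\{0,\dots,L\}^n$ that specifies how many digits are kept in each slot. Define
$$X_{i,\sigma}=\big(\lfloor2^{\sigma(t)-L}x_i(t)\rfloor\big)_{t\le n},\qquad Y_{k,\sigma}=\big(\lfloor2^{\sigma(t)-L}\mathbf h_k(t)^T\mathbf x(t)\rfloor\big)_{t\le n},$$
and $X_\sigma=(X_{i,\sigma})_{i\le M}$. Define $\hat Y_{k,\sigma}$ in the same way as $Y_{k,\sigma}$, with $\hat{\mathbf h}_k$ in place of $\mathbf h_k$. An integer stands for a constant profile, and $Y_k=Y_{k,L}$.

If $\sigma\le\tau$, the truncation at $\tau$ determines the truncation at $\sigma$. Profiles may be random, and we set
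$$|\sigma|=2E\sum_t\sigma(t).$$

**Lemma 3.** *Let $\Theta$ be a random variable with finite range, and let $H_\Theta$ denote entropy conditioned also on $\Theta$. Let the profiles $\sigma\le\tau$ and $\theta\le L-a$ be functions of $\Theta$. Then*

1. $H(X_0)\lesssim0$ *and* $H(W_k\mid Y_k)\lesssim0$;
2. $H_\Theta(Y_{k,\tau}\mid Y_{k,\sigma})\le|\tau|-|\sigma|$ *and* $H_\Theta(Y_{k,\tau}\mid X_\sigma)\lesssim|\tau|-|\sigma|$;
3. $H_\Theta(X_{i,\sigma}\mid Y_{k,\sigma},W^{-i})\lesssim0$;
4. $H_\Theta(Y_{k,\theta+a}\mid X_\theta,\hat Y_{k,\theta+a})\lesssim0$.

*Proof.* The entries of $X_0$ are Gaussian integers with bounded average second moment, so $H(X_0)=O(n)$. The difference $y_k(t)-Y_k(t)$ is the noise plus an independent term of modulus at most $\sqrt2$. Hence $I(W;y_k\mid Y_k)\le n\log3$, and Fano's inequality finishes part 1.

Each additional complex digit takes four values, which gives the first claim of part 2.

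For the other claims, note that $\lfloor z\rfloor$ takes at most $C(1+r)^2$ values as $z$ ranges over a disc of radius $r$. In each slot, the conditioning confines the relevant unrounded quantity to a disc, whose radius is at most:

- $\sqrt2\|\mathbf h_k\|_1$ for $Y_{k,\sigma}$ given $X_\sigma$;
- $\sqrt2/|h_{ki}|$ in part 3;
- $\sqrt2(1+2^a\|\mathbf h_k-\hat{\mathbf h}_k\|_1)$ in part 4.

In each case $E\log(1+r)=O(1)$, in the last case by (3). ∎

Part 4 is the residual interference principle in digital form. Once the inputs are known to depth $\theta$, the CSIT error affects the output only beyond depth $\theta+a$.

### B. What a Receiver Must Decode

The next lemma shows that no code escapes this residual. Each receiver has a depth beyond which it need not listen, and it can decode every input down to $a$ digits above that depth.

**Lemma 4.** *For each receiver $k$ there is a profile $\theta_k\le L-a$, a function of $(W,U)$, such that with $\phi_k=\theta_k+a$,*
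$$H(W_k,X_{\theta_k}\mid Y_{k,\phi_k},\theta_k)\lesssim0 .$$

*Proof.* Appendix A constructs $\theta_k$ so that
$$H(Y_k,X_0\mid W_k)\gtrsim H(X_{\theta_k},\hat Y_{k,\phi_k}\mid W_k,\theta_k)+2nL-|\phi_k| . \tag{4}$$
Add $H(W_k)\ge H(W_k\mid\theta_k)$ and use parts 1 and 4 of Lemma 3. This gives
$$H(Y_k)\gtrsim H(W_k,X_{\theta_k},Y_{k,\phi_k}\mid\theta_k)+2nL-|\phi_k|.$$
Since $H(\theta_k)\le n\log(L+1)\lesssim0$, part 2 gives
$$H(Y_k)\lesssim H(Y_{k,\phi_k}\mid\theta_k)+2nL-|\phi_k|.$$
Subtracting proves the lemma. ∎

From now on $\Theta=(\theta_1,\dots,\theta_N)$, so that $H(\Theta)\lesssim0$. Call a profile *admissible* if it is a function of $\Theta$. The admissible profiles form a finite set that is closed under $\vee$ and $\wedge$. For admissible $\sigma$, define
$$\Lambda(\sigma)=H_\Theta(W\mid X_\sigma),\qquad\Psi(\sigma)=\Lambda(\sigma)+|\sigma|-2nL .$$
Thus $\Psi(\sigma)$ is the information carried below depth $\sigma$, minus the room that one antenna offers there. By part 1 of Lemma 3, the sum rate $R_\Sigma$ satisfies
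$$nR_\Sigma\lesssim2nL+\Psi(0). \tag{5}$$

The pair $(X_\sigma,X_\tau)$ is equivalent to $X_{\sigma\vee\tau}$, and each member of the pair determines $X_{\sigma\wedge\tau}$. Hence $H_\Theta(X_\sigma)$ is submodular in $\sigma$. Since $\Lambda(\sigma)=H_\Theta(W)-H_\Theta(X_\sigma)$,
$$\Psi(\sigma)+\Psi(\tau)\le\Psi(\sigma\vee\tau)+\Psi(\sigma\wedge\tau). \tag{6}$$

### C. The Constraint from One Receiver

We now use the independence of the transmitters. Put $q=N-2$ for the interference channel with $N\ge3$ active users, and $q=M-1$ for the X network.

**Lemma 5.** *For admissible $\sigma$ and each receiver $k$, let $\tau=\sigma\vee\theta_k$ and $\tau'=\sigma\vee\phi_k$. Then*
$$(q+1)\Psi(\sigma)\lesssim q\Big[\Psi(\tau)-H_\Theta(W_k\mid X_\tau)+|\tau'|-|\tau|\Big]+\Psi(\tau'). \tag{7}$$
*The error term is uniform in $\sigma$.*

*Proof.* Let $A=H_\Theta(W_k,Y_{k,\tau'}\mid X_\tau)$. Since $Y_{k,\tau'}$ determines $Y_{k,\phi_k}$, Lemma 4 and part 2 of Lemma 3 give
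$$\Lambda(\sigma)-\Lambda(\tau)+A=H_\Theta(X_\tau,W_k,Y_{k,\tau'}\mid X_\sigma)\lesssim H_\Theta(Y_{k,\tau'}\mid X_\sigma)\lesssim|\tau'|-|\sigma|. \tag{8}$$

Fix a transmitter $i$, and let $W_k^{-i}$ be the part of $W_k$ that it does not hold. Then
$$\begin{aligned}
A&\ge H_\Theta(W_k^{-i}\mid X_\tau)+H_\Theta(Y_{k,\tau'}\mid X_{i,\tau},W^{-i})\\
&\gtrsim H_\Theta(W_k^{-i}\mid X_\tau)+H_\Theta(X_{i,\tau'}\mid X_{i,\tau},W^{-i})\\
&\gtrsim H_\Theta(W_k^{-i}\mid X_\tau)+H_\Theta(X_{i,\tau'}\mid X_\tau).
\end{aligned} \tag{9}$$
The second line uses part 3 of Lemma 3. The third uses
$$I(X_{i,\tau'};W^{-i}\mid X_{i,\tau},\Theta)\le I(W^i;W^{-i}\mid\Theta)\le H(\Theta)\lesssim0,$$
followed by the fact that conditioning on all of $X_\tau$ reduces entropy.

In the X network, sum (9) over all $i$. Han's inequality gives $\sum_iH_\Theta(W_k^{-i}\mid X_\tau)\ge(M-1)H_\Theta(W_k\mid X_\tau)$.

In the interference channel, sum (9) over the $N-1$ active transmitters $i\ne k$, for which $W_k^{-i}=W_k$. Bound one of the resulting copies of $H_\Theta(W_k\mid X_\tau)$ from below by $H_\Theta(X_{k,\tau'}\mid X_\tau)$.

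In both cases, $\sum_iH_\Theta(X_{i,\tau'}\mid X_\tau)\ge H_\Theta(X_{\tau'}\mid X_\tau)=\Lambda(\tau)-\Lambda(\tau')$. Therefore
$$(q+1)A\gtrsim qH_\Theta(W_k\mid X_\tau)+\Lambda(\tau)-\Lambda(\tau').$$
Multiply (8) by $q+1$, insert this bound, and express $\Lambda$ through $\Psi$. The result is (7). ∎

### D. Combining the Receivers

The profiles $\theta_k$ need not be comparable, since a receiver may listen deeply in some slots and hardly at all in others. We therefore sort them slot by slot, and then solve the recursion that results from (7).

**Lemma 6.** *Let $f(m)=q(m-1)/(q+m)$. If $N=2$ or $N\le q^2$, then $\Psi(0)\lesssim2na\,f(N)$.*

*Proof.* *Step 1: sorting.* Let $\theta_{(1)}(t)\ge\dots\ge\theta_{(N)}(t)$ be the numbers $\theta_k(t)$ in decreasing order. Put
$$\phi_{(r)}=\theta_{(r)}+a,\qquad\omega_r(\sigma)=|\sigma\vee\phi_{(r)}|-|\sigma\vee\theta_{(r)}|.$$
A fixed sequence of operations, each replacing two profiles by their maximum and minimum, sorts all slots at once. Hence (6) gives
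$$\sum_k\Psi(\sigma\vee\theta_k)\le\sum_r\Psi(\sigma\vee\theta_{(r)}),$$
and the same holds with $\phi$ in place of $\theta$. Sums of terms $|\cdot|$ are unchanged by sorting. Moreover,
$$\sum_kH_\Theta(W_k\mid X_{\sigma\vee\theta_k})\ge\sum_kH_\Theta(W_k\mid X_{\sigma\vee\theta_{(1)}})\ge\Lambda(\sigma\vee\theta_{(1)}),$$
and
$$\Psi(\sigma\vee\theta_{(1)})-\Lambda(\sigma\vee\theta_{(1)})+\omega_1(\sigma)=|\sigma\vee\phi_{(1)}|-2nL\le0.$$
Summing (7) over $k$ therefore yields
$$N(q+1)\Psi(\sigma)\lesssim q\sum_{r=2}^N\Big[\Psi(\sigma\vee\theta_{(r)})+\omega_r(\sigma)\Big]+\sum_{r=1}^N\Psi(\sigma\vee\phi_{(r)}). \tag{10}$$

*Step 2: an exact solution.* For integers $\ell\ge1$, let
$$m_t(\ell)=\max\big\{1,\ \#\{k:\phi_k(t)\ge\ell\}\big\}.$$
Abbreviate $m=m_t(\ell)$ and $m'=m_t(\ell+a)$, so that $1\le m'\le m\le N$. Define
$$v_t(\ell)=\frac{q(m-m')}{qm'+m},\qquad V(\sigma)=2E\sum_t\sum_{\ell>\sigma(t)}v_t(\ell).$$
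We claim that $V$, in place of $\Psi$, satisfies (10) with exact equality. Fix a value of $\Theta$ and compare the contributions of one pair $(t,\ell)$, omitting the factor 2.

If $\ell\le\sigma(t)$ or $\ell>\phi_{(1)}(t)$, both sides receive zero. Otherwise there are:

- $N-m'$ indices $r\ge2$ with $\theta_{(r)}(t)<\ell$;
- $m-m'$ indices $r\ge2$ with $\theta_{(r)}(t)<\ell\le\phi_{(r)}(t)$;
- $N-m$ indices $r\ge1$ with $\phi_{(r)}(t)<\ell$.

The right side thus receives
$$q(N-m')v_t(\ell)+q(m-m')+(N-m)v_t(\ell)=N(q+1)v_t(\ell),$$
which proves the claim.

*Step 3: comparison.* Let $\mu$ be the maximum of $\Psi-V$ over admissible profiles. At a maximizer, subtract the equation for $V$ from (10). The weights on the right add up to $q(N-1)+N=N(q+1)-q$, so
$$N(q+1)\mu\lesssim\big(N(q+1)-q\big)\mu .$$
Since $q\ge1$, we get $\mu\lesssim0$. In particular $\Psi(0)\lesssim V(0)$.

*Step 4: telescoping.* Direct calculation gives
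$$f(m)-f(m')=\frac{q(q+1)(m-m')}{(q+m)(q+m')}$$
and
$$(q+1)(qm'+m)-(q+m)(q+m')=(m'-1)(q^2-m).$$
Hence $v_t(\ell)\le f(m)-f(m')$ whenever $m\le q^2$, $m'=1$, or $m'=m$. Under the hypothesis on $N$, one of these always holds. Since $f$ is increasing and $f(m_t(\ell))=0$ for $\ell>L$,
$$\sum_{\ell\ge1}v_t(\ell)\le\sum_{\ell\ge1}\big[f(m_t(\ell))-f(m_t(\ell+a))\big]=\sum_{\ell=1}^af(m_t(\ell))\le af(N).$$
Thus $V(0)\le2naf(N)$. ∎

### E. The Capacity Region

**Theorem 2.** *Consider the interference channel with any side information satisfying (3). Every achievable rate vector satisfies*
$$\sum_{k\in S}R_k\le\log P+\left(\frac{|S|}2-1\right)\log\frac1D+C\log\log P\qquad\text{for all }S\text{ with }|S|\ge2 .$$

*Proof.* We have $2L\le\log P+2$ and $2a\le\log(1/D)$. By (5), it suffices to prove $\Psi(0)\lesssim na(N-2)$, where $N=|S|$.

If $N\ge4$, then $N\le(N-2)^2=q^2$ and $f(N)=(N-2)/2$, so Lemma 6 gives the result.

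Let $N=3$, with active users $1,2,3$. By Lemma 3, each of
$$H(W_2\mid Y_2),\quad H(X_{3,L}\mid Y_2,W_1,W_2),\quad H(Y_3\mid X_L),\quad H(W_3\mid Y_3)$$
is $\lesssim0$. Therefore $H(W\mid W_1,Y_2)\lesssim0$. For every admissible $\tau$, part 2 of Lemma 3 now gives
$$H_\Theta(W\mid W_1,X_\tau)\lesssim H_\Theta(Y_2\mid X_\tau)\lesssim2nL-|\tau|.$$
Equivalently,
$$\Psi(\tau)\lesssim H_\Theta(W_1\mid X_\tau). \tag{11}$$
Lemma 4 and part 2 of Lemma 3 give $H_\Theta(W_1\mid X_{\phi_1})\lesssim0$, so $\Psi(\phi_1)\lesssim0$. Apply (7) with $q=1$, $k=1$ and $\sigma=0$, and then (11) with $\tau=\theta_1$:
$$2\Psi(0)\lesssim\big[\Psi(\theta_1)-H_\Theta(W_1\mid X_{\theta_1})\big]+2na+\Psi(\phi_1)\lesssim2na .$$

If $N=2$, label the active users $2$ and $3$. The derivation of (11), with $W_1$ empty and $\tau=0$, gives $\Psi(0)\lesssim0$. ∎

Theorems 1 and 2, together with Lemma 2, give the main result.

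**Corollary 1.** *In both models, (1) describes the capacity region to within $O(\log\log P)$ bits, uniformly in $D\in[1/P,1]$. For $D=P^{-\alpha}$ the multiplexing gain is $1+(K/2-1)\alpha$. In the feedback model with $B\le(K-2)\log P$, the sum capacity is*
$$\log P+\frac B2+O(\log\log P).$$

The number of users cancels from the leading terms of the last formula. Each bit of accuracy $\log(1/D)$ yields $(K-2)/2$ bits of sum rate, and it costs each receiver $K-2$ bits of feedback.

## VI. X Networks

In this section we use the estimation model with $D=P^{-\alpha}$.

**Lemma 7.** *With transmit power of order $P^\beta$, $\alpha\le\beta\le1$, the X network achieves a sum rate of*
$$\left(\beta-\alpha+\alpha\frac{MN}{M+N-1}\right)\log P-o(\log P).$$

The proof is given in Appendix B.

**Theorem 3.** *If $N=2$ or $N\le(M-1)^2$, and in particular if $M=N$, the multiplexing gain of the X network is*
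$$1-\alpha+\alpha\frac{MN}{M+N-1}. \tag{12}$$

*Proof.* Achievability is Lemma 7 with $\beta=1$. With $q=M-1$ we have $f(N)=\frac{MN}{M+N-1}-1$, so the converse follows from (5) and Lemma 6. ∎

Corollary 1 and Theorem 3 both interpolate linearly between no CSIT and perfect CSIT. This is not a general law, so the hypothesis of Lemma 6 cannot simply be dropped. The following scheme adapts a repetition device from the alternating-CSIT scheme of [15].

**Theorem 4.** *For $M=2$, $N\ge4$ and $0<\alpha\le1/2$, the multiplexing gain is at least $1+\alpha\left(1-\frac3{2N}\right)$, which exceeds (12).*

*Proof.* Use blocks of $2N$ slots, with two slots assigned to each receiver, and code across blocks with Gaussian codebooks.

The upper layer of a block carries $2N+1$ symbols $u,b_1,c_1,\dots,b_N,c_N$, each with power of order $P$. In both slots of receiver $k$, transmitter 1 sends $\hat h_{k2}(t)b_k$ and transmitter 2 sends $\hat h_{k1}(t)c_k$. Transmitter 1 also adds $u$ in the first slot of every pair. The symbol $u$ is intended for receiver 1, and $b_k,c_k$ are intended for receiver $k+1$ (cyclically).

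In the slots of receiver $k$, a lower layer of power $P^{1-\alpha}$ serves the other $N-1$ receivers as in Lemma 7.

In its own slots, receiver $k$ sees $b_k$ and $c_k$ through $\hat h_{k1}(t)\hat h_{k2}(t)(b_k+c_k)$, up to a residual with power of order $P^{1-\alpha}$. It eliminates this sum, decodes $u$ with multiplexing gain $\alpha$ per symbol, and subtracts $u$ everywhere.

In the slots of each $k'\ne k$, it then sees $(b_{k'},c_{k'})$ through a $2\times2$ matrix. As $P\to\infty$, this matrix converges in law to an almost surely invertible one. Treating the lower layer as noise, the receiver decodes both symbols with gain $\alpha$ each, by Fatou's lemma. It can therefore remove the upper layer exactly in every slot where the lower layer serves it.

The total gain per slot is
$$\alpha\frac{2N+1}{2N}+(1-2\alpha)+\alpha\frac{2(N-1)}N=1+\alpha\left(1-\frac3{2N}\right).$$
For $M=2$, (12) equals $1+\alpha\left(1-\frac2{N+1}\right)$, which is smaller when $N>3$. ∎

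## VII. Conclusions

The residual interference that limits zero-forcing with quantized feedback also limits every code for the fast-fading interference channel. Alignment can act on only as many digits of the signal as the transmitters know of the channel. Spreading these digits over different depths for different receivers does not increase the multiplexing gain of the interference channel, although it does in some X networks.

Several questions remain open. We do not know whether the $\log\log P$ term is necessary, or the multiplexing gain of X networks with $N>\max\{2,(M-1)^2\}$. The converse uses channel errors that are independent from slot to slot, so it does not cover longer coherence blocks. Finally, the feedback formula concerns quantizers that satisfy (2), and makes no claim about other uses of the feedback link.

## Appendix A: Proof of (4)

The argument refines the aligned image count of [4]. We keep the constraint that a collision places on the *estimated* output, and we record the scale that dominates the count.

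Drop the index $k$ from $\mathbf h_k$, $Y_k$ and $\hat Y_k$, and fix $U=u$. For a message tuple $w$, let $W'$ be uniform among the tuples with $W'_k=w_k$. Let $p(w,\mathbf h)$ be the probability that $W'$ and $w$ give the same $(Y,X_0)$ under the channel sequence $\mathbf h$. Averaging also over $U$, we have
$$H(Y,X_0\mid W_k)=-E\log p(W,\mathbf h).$$

*Change of measure.* Let $Q$ be the law under which the $\mathbf h(t)$ are independent $\mathcal{CN}(\hat{\mathbf h}(t),4^{-a}\mathbf I)$. For fixed $w$ and $u$, the Donsker–Varadhan inequality gives
$$E[\log p(w,\mathbf h)\mid U=u]\le\mathrm{KL}(P_{\mathbf h|u}\,\|\,Q)+\log E_Q\,p(w,\mathbf h).$$
Averaged over $u$, the divergence per slot equals
$$I(\mathbf h_k;U_k)-M\log(e4^a)+4^aE\|\mathbf h_k-\hat{\mathbf h}_k\|^2\log e .$$
This is $O(1)$ by (3), because $D\le4^{-a}\le4D$. Therefore
$$H(Y,X_0\mid W_k)\ge-E\log E_Q\,p(W,\mathbf h)-O(n). \tag{13}$$

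*One collision.* Let $w$ and $w'$ have the same $X_0$, and let $\Delta(t)$ be the difference of their input vectors. Then $\|\Delta(t)\|_\infty\le\sqrt2\,2^L$. Let $\theta(t)$ be the largest integer in $\{0,\dots,L-a\}$ with $\|\Delta(t)\|_\infty\le\sqrt2\,2^{L-\theta(t)}$. In slot $t$, put
$$\rho=2^{L-a-\theta(t)},\qquad s=2^{-a}\|\Delta(t)\|,\qquad\nu=\hat{\mathbf h}(t)^T\Delta(t).$$
Then $s\le\sqrt{2M}\rho$. If $\rho>1$, the maximality of $\theta(t)$ also gives $s>\rho/\sqrt2$.

Under $Q$, we have $\mathbf h(t)^T\Delta(t)\sim\mathcal{CN}(\nu,s^2)$. Equal outputs require this variable to have modulus at most $\sqrt2$, which has probability at most
$$\frac4{\rho^2}\exp\left(-\frac{\big((|\nu|/\rho-\sqrt2)^+\big)^2}{2M}\right). \tag{14}$$
For $\rho>1$, this follows by multiplying the area of the disc by the largest density on it. For $\rho=1$, it follows from the Gaussian tail bound.

Write $Z_\theta=(X_\theta,\hat Y_{\theta+a})$, a vector of $(M+1)n$ Gaussian integers. In slot $t$, the input entries of $Z_\theta(w)-Z_\theta(w')$ have modulus at most $2\sqrt2$, and the output entry has modulus at most $|\nu|/\rho+\sqrt2$. Let $\pi$ be the probability mass function on such vectors with $\pi(\mathbf z)\propto\exp(-\sum_j|z_j|)$, and let $\kappa(\theta)=2\sum_t(L-a-\theta(t))$. Multiplying (14) over the slots gives
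$$Q\{w\text{ and }w'\text{ give the same }Y\}\le C^n\,2^{-\kappa(\theta)}\,\pi\big(Z_\theta(w)-Z_\theta(w')\big).$$

*All collisions.* For each fixed profile $\theta\le L-a$, define
$$F_\theta(\mathbf z)=E_{W'}\,\pi\big(\mathbf z-Z_\theta(W')\big).$$
This is a probability mass function that depends only on $(\theta,w_k,u)$. Averaging the preceding bound over $W'$ gives
$$E_Q\,p(w,\mathbf h)\le C^n\sum_\theta2^{-\kappa(\theta)}F_\theta(Z_\theta(w)).$$
The sum has at most $(L+1)^n$ terms. Let $\theta_k(w,u)$ index the largest one, with ties broken lexicographically. Then (13) yields
$$H(Y,X_0\mid W_k)\ge E\kappa(\theta_k)-E\log F_{\theta_k}(Z_{\theta_k})-n\log(L+1)-O(n).$$
Cross entropy is at least entropy, and further conditioning on $\mathcal G$ reduces entropy. Hence $-E\log F_{\theta_k}(Z_{\theta_k})\ge H(Z_{\theta_k}\mid W_k,\theta_k)$. Since $E\kappa(\theta_k)=2nL-|\phi_k|$, this proves (4). ∎

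## Appendix B: Proof of Lemma 7

For $\alpha=0$, serve a single link. For $\alpha>0$, we apply the monomial beamforming of [2], [10] to the normalized estimates $g_{kj}=\hat h_{kj}/\sqrt{1-D}$.

Fix an integer $r$, and put
$$b=r^{M(N-1)},\qquad b'=(r+1)^{M(N-1)},\qquad T=Mb+(N-1)b'.$$
Over $T$ slots, each transmitter sends $b$ streams to receiver $k$ along the vectors
$$\Big(\xi_k(t)\prod_{k'\ne k}\prod_jg_{k'j}(t)^{s_{k'j}}\Big)_{t\le T},\qquad0\le s_{k'j}<r,$$
scaled to unit norm. The $\xi_k(t)$ are constants.

Consider the estimated channel to receiver $k$. The desired streams occupy $Mb$ monomial directions. The streams for any other receiver lie in the span of $b'$ monomial directions, namely those of that receiver with exponents at most $r$. These $T$ monomials in $(\xi,g)$ are distinct, so the determinant of their values in $T$ slots is a nonzero polynomial. For almost every choice of the $\xi_k(t)$, each receiver can therefore almost surely isolate its streams by zero-forcing.

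Give each stream a Gaussian codebook with power of order $1/D$. The residual caused by $\sqrt D\,\tilde{\mathbf h}_k$ then has a law that does not depend on $P$. Each stream has SINR at least $(1-D)\Gamma/D$, where $\Gamma$ is almost surely positive and its law does not depend on $P$. By Fatou's lemma, each stream has multiplexing gain at least $\alpha$ per block.

A superimposed codeword with power of order $P^\beta$, decoded first and removed by all receivers, adds $\beta-\alpha$ per slot. The total is $\beta-\alpha+\alpha MNb/T$, and $b/T\to1/(M+N-1)$ as $r\to\infty$. ∎
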